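# Normalizing constants from inhomogeneous diffusions: near-optimal cost and a dimension-free central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu, Ridgway and Whiteley showed that an inhomogeneous diffusion estimates strongly log-concave normalizing constants at a cost polynomial in the dimension $d$. They also proved a central limit theorem for time scales $\epsilon=O(d^{-a})$, with $a$ unspecified. We sharpen both conclusions. First, we construct an unbiased importance sampler that attains relative error $\delta$ with $\kappa d\delta^{-2}\operatorname{polylog}(\kappa d/\delta)$ gradient evaluations, where $\kappa$ is the condition number. For bounded $\kappa\ge2$ we prove a lower bound that matches up to logarithms. Second, for the original additive functionals we prove a total variation Berry–Esseen bound with a universal constant. Under the natural scaling, their central limit theorem holds for every $a>1$ and can fail at $a=1$.

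## 1. Introduction

Write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. The symbol $\lesssim$ hides a universal constant, and $\tilde O$ hides logarithms.

### 1.1 Previous results

Andrieu, Ridgway and Whiteley [1] consider

$$dX_t=-\epsilon^{-1}\nabla U_t(X_t)\,dt+\sqrt{2/\epsilon}\,dB_t,\qquad X_0\sim\mu_0,\quad t\in[0,1],\tag{1}$$

with strongly convex $U_t$, and the functionals

$$S_{\epsilon,0}=\int_0^1f_t(X_t)\,dt,\qquad S_{\epsilon,h}=h\sum_{i=0}^{\lfloor1/h\rfloor-1}f_{ih}(X_{ih}).$$

Let $\tilde S_{\epsilon,h}$ be the second sum along the Euler scheme with step $h$. These functionals describe the error of thermodynamic integration along $\pi_t\propto e^{-U_t}$. Their paper has two main conclusions.

**Cost.** Theorem 1 of [1] and its discretization results give normalizing constants at polynomial cost. To compare later bounds, let $\mathcal U(d,\kappa)$ be the class of $U\in C^2(\mathbb R^d)$ with

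$$I\preceq\nabla^2U\preceq\kappa I,\qquad |\nabla U(0)|\le\sqrt d.$$

Rescaling and gradient descent reduce any smooth strongly convex potential to this form. The known query bounds for estimating $Z=\int e^{-U}$ to relative error $\delta$ are as follows.

| Source | Queries |
|---|---|
| Brosse–Durmus–Moulines [2] | $\tilde O(\kappa^3d^3\delta^{-4})$ |
| Ge–Lee–Lu [3] | $\tilde O((\kappa d^{4/3}+\kappa^{7/6}d^{7/6})\delta^{-2})$ |
| Annealing [3] with the samplers of [4, 5] | $C_\nu\,\kappa d\delta^{-2}(\kappa d/\delta)^\nu$ for each $\nu>0$ |
| Lower bound [3], bounded $\kappa$ | $d^{1-o(1)}\delta^{-2+o(1)}$ |

The third row results from calling a subpolynomial-cost sampler for each of the $\tilde O(d/\delta^2)$ samples used in annealing. I have not seen it stated, but I take it as the benchmark. That route cannot give a polylogarithmic overhead, because Zhou and Suzuki [6] show that one sample can require $\exp(\Omega(\log^{1/3}d))$ queries, even when $\kappa=2$. The analysis of annealed importance sampling in [7] goes beyond log-concavity, but does not improve these bounds.

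**Fluctuations.** Theorem 4 of [1] states that $S_{\epsilon,h}$ is asymptotically normal in Kolmogorov distance if $\epsilon=O(d^{-a})$ for some sufficiently large $a$. It assumes bounded third derivatives and gives no explicit rate. Quantitative results exist for homogeneous chains [8, 9] and one-dimensional diffusions [10]. I know of no dimension-free bound for (1).

### 1.2 New results

**Theorem 1 (near-linear cost).** Let $0<\delta\le1/2$ and $\Lambda=\log(2\kappa d/\delta)$. There is an algorithm that, for every $U\in\mathcal U(d,\kappa)$, uses one evaluation of $U$ and at most

$$C\kappa d\,\delta^{-2}\Lambda^{15}$$

evaluations of $\nabla U$, with $C$ universal. It returns $(\hat x,\hat Z)$ such that

$$\mathbb E[\hat Z\varphi(\hat x)]=\int\varphi\,e^{-U}\quad\text{for all bounded measurable }\varphi,\qquad \mathbb E|\hat Z/Z-1|\le\delta .$$

Running it with $\delta/4$ gives relative error $\delta$ with probability at least $3/4$.

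**Theorem 2 (lower bound).** Let $0<\delta\le1/2$ and $\log_2(d/\delta^2)\le d$. Suppose a randomized algorithm makes at most $Q$ value-and-gradient queries and satisfies $\mathbb P(|\hat Z/Z-1|\le\delta)\ge3/4$ for all $U\in\mathcal U(d,2)$. Then

$$Q\gtrsim \frac{d}{\delta^2\log^7(d/\delta)}.$$

So in this range the query complexity for fixed $\kappa\ge2$ is $d/\delta^2$, up to logarithms. I do not claim that the power of $\kappa$ or of the logarithm is optimal.

Theorem 1 uses a different inhomogeneous diffusion from (1). The next two results concern (1) itself.

**Theorem 3 (dimension-free Berry–Esseen bound).** Assume that:

- $U_t\in C^2$ and $KI\preceq\nabla^2U_t\preceq LI$, with $K>0$;
- $\nabla U_t(x)$, $f_t(x)$ and $\nabla f_t(x)$ are jointly continuous and grow at most polynomially in $x$, uniformly in $t$;
- $\mu_0$ satisfies the Poincaré inequality $\operatorname{Var}_{\mu_0}g\le K^{-1}\mu_0(|\nabla g|^2)$.

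Let $F$ be $S_{\epsilon,h}$ with $h\in[0,1]$, or $\tilde S_{\epsilon,h}$ with $0<h\le\min(1,\epsilon/L)$. Put $A=h+\epsilon/K$, and let $G=\sup_t\|\nabla f_t(X_t)\|_4$, taken along the process that defines $F$. If $v=\operatorname{Var}F>0$, then

$$d_{\rm TV}\Big(\frac{F-\mathbb EF}{\sqrt v},\,N(0,1)\Big)\lesssim\frac{A^{3/2}G^2}{Kv}.$$

These hypotheses are weaker than those of [1], after replacing their $K$ by $K\wedge K_0$. If $h\lesssim\epsilon/K$ and $v\gtrsim\epsilon G^2/K^2$, the bound is $O(\sqrt{\epsilon/K})$ in every dimension.

To state the central limit theorem as in [1], let $c_s(u)$ be the lag-$u$ autocovariance of $f_s$ along the stationary unit-speed Langevin diffusion for $U_s$. Set

$$\varsigma_0(s)=2\int_0^\infty c_s(u)\,du,\qquad \varsigma_\ell(s)=\ell\sum_{r\in\mathbb Z}c_s(\ell|r|)\ \ (\ell>0),\qquad\sigma_\ell^2=\int_0^1\varsigma_\ell(s)\,ds.$$

**Corollary 4 (sharp exponent).** In Theorem 3, let $d\to\infty$ with $K,L$ and a constant $C_0$ fixed. Take $F=S_{\epsilon,h}$, $\mu_0=\pi_0$, $\nabla U_0(0)=0$ and $\pi_tf_t=0$. Suppose $\ell=h/\epsilon\le C_0$ and $\sigma_\ell^2\ge d/C_0$. With $\Phi(x)=C_0(\sqrt d+|x|)$, suppose

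$$|\nabla f_t|\le\Phi,\qquad|\nabla U_t-\nabla U_s|+|\nabla f_t-\nabla f_s|\le|t-s|\,\Phi.$$

1. If $\epsilon\sqrt d\to0$, then $v/(\epsilon\sigma_\ell^2)\to1$ and the distance in Theorem 3 is $O(\sqrt\epsilon)$.
2. If $\epsilon d\to0$, then $S_{\epsilon,h}/\sqrt{\epsilon\sigma_\ell^2}\to N(0,1)$ in total variation.
3. The conclusion of part 2 can fail for $\epsilon=1/d$.

If $h=o(\epsilon)$, one may replace $\sigma_\ell$ by $\sigma_0$.

### 1.3 Method and credits

We reduce integration to tracking a posterior mean along stochastic localization [11, 12]. Importance weights along such diffusions appear in [7, 13]. The mean must be tracked at about $d/\delta^2$ times, to accuracy about $\delta$, yet a single fresh Monte Carlo estimate of that accuracy uses the whole budget.

We therefore estimate increments of the mean and add them along a binary tree, as in [14]. The main new step is Proposition 10. It writes a *small* increment as a combination, with *small coefficients*, of posterior means at a few well-separated points, plus a term that a coupling can handle. Crude estimates of those means then suffice.

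High-order approximation after Gaussian smoothing also underlies [4]. We use multilevel Monte Carlo [15], as does [3], together with the Euler estimate of Pedrotti and Whalley [16]. Theorem 2 refines the product-of-cells construction of [3]. Theorem 3 uses the Gaussian form of Stein's method [17, 18].

We repeatedly use that if $\nabla^2V\succeq\alpha I$, then the law proportional to $e^{-V}$ has Poincaré constant at most $1/\alpha$, and hence covariance at most $I/\alpha$.

## 2. From integration to filtering

Fix $U\in\mathcal U(d,\kappa)$ and let $X\sim e^{-U}/Z$. Since $d=\mathbb E\langle X,\nabla U(X)\rangle\ge\frac12\mathbb E|X|^2-\frac d2$, we have $\mathbb E|X|^2\le3d$. Define

$$V_{t,y}(x)=U(x)+\tfrac t2|x|^2-\langle y,x\rangle,\qquad\nu_{t,y}\propto e^{-V_{t,y}},\qquad m(t,y)=\int x\,d\nu_{t,y}.$$

The derivative $\nabla_ym$ is the covariance of $\nu_{t,y}$, so $m(t,\cdot)$ is $(1+t)^{-1}$-Lipschitz.

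Let $Y_t=tX+B_t$, with $B$ a Brownian motion independent of $X$, and put $m_t=m(t,Y_t)$. We use the standard filtering identities [11, 12]. The law of $X$ given $(Y_u)_{u\le t}$ is $\nu_{t,Y_t}$, and

$$dY_t=m_t\,dt+dW_t,\qquad dm_t=\operatorname{Cov}(\nu_{t,Y_t})\,dW_t$$

for a Brownian motion $W$ in the filtration of $Y$. In particular,

$$\mathbb E|m_t-m_s|^2\le d(t-s)/(1+s)^2\qquad(s\le t).\tag{2}$$

Fix a grid $0=t_0<\dots<t_J=T$ with steps $\Delta_i=t_{i+1}-t_i$. A *filter* computes vectors $\hat m_i$ from inputs $y_0,\dots,y_i$ and an independent random seed. Given a filter, the sampler sets $y_0=0$ and draws

$$y_{i+1}\sim N(y_i+\Delta_i\hat m_i,\ \Delta_iI),\qquad\hat x\sim N(\bar x,\ I/T),\qquad \bar x=\frac{y_J-\nabla U(y_J/T)}T.$$

With $\gamma_s$ the density of $N(0,sI)$, it returns $\hat x$ and

$$\hat Z=\frac{e^{-U(\hat x)}}{\gamma_{1/T}(\hat x-\bar x)}\prod_{i<J}\frac{\gamma_{\Delta_i}(y_{i+1}-y_i-\Delta_i\hat x)}{\gamma_{\Delta_i}(y_{i+1}-y_i-\Delta_i\hat m_i)}.$$

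**Lemma 5.** This sampler satisfies the unbiasedness identity of Theorem 1, and

$$\big(\mathbb E|\hat Z/Z-1|\big)^2\le\sum_{i<J}\int_{t_i}^{t_{i+1}}\mathbb E|m_t-\hat m_i|^2\,dt+\frac{\kappa^2d}{T^2}.\tag{3}$$

On the right, the filter is evaluated on the ideal inputs $y_i=Y_{t_i}$.

*Proof.* Fix the seed. Let $q>0$ be the density of $(y_1,\dots,y_J,\hat x)$, and let $p$ be that of $(Y_{t_1},\dots,Y_{t_J},X)$. Then $\hat Z=Zp/q$, which gives unbiasedness. By Pinsker's inequality,

$$\mathbb E_q|\hat Z/Z-1|=\int|p-q|\le\sqrt{2\,\mathrm{KL}(p\|q)}.$$

Apply the chain rule for relative entropy. By Girsanov's theorem and data processing, the $y$-marginals contribute at most $\frac12\sum_i\int_{t_i}^{t_{i+1}}\mathbb E|m_t-\hat m_i|^2dt$.

The log-ratio of $\nu_{T,y_J}$ to $N(\bar x,I/T)$ has gradient $\nabla U(y_J/T)-\nabla U(x)$. By the Gaussian log-Sobolev inequality, the last coordinate contributes at most

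$$\frac1{2T}\mathbb E|\nabla U(X)-\nabla U(Y_T/T)|^2\le\frac{\kappa^2d}{2T^2}.$$

Average over the seed and use Jensen's inequality. ∎

## 3. Multilevel Langevin estimates

In this section $V\in C^2$, $\alpha I\preceq\nabla^2V\preceq\beta I$ and $\nu\propto e^{-V}$. Let $\Xi$ be the stationary solution of $d\Xi=-\nabla V(\Xi)\,du+\sqrt2\,dB$. Let $(x_i)$ be the Euler chain with step $\eta\le1/\beta$, driven by the same $B$ and started at a fixed $x_0$.

The first-order Wasserstein estimate is due to Pedrotti and Whalley [16]. We prove the coupled form that we need.

**Lemma 6.** For all $i\ge0$,
$$\mathbb E|x_i-\Xi_{i\eta}|^2\le4e^{-\alpha i\eta}\int|x-x_0|^2d\nu+20(\eta\beta)^2d/\alpha.$$

*Proof.* Let $P_u=e^{u\mathcal L}$ be the reversible semigroup of $\Xi$, and let $\mathcal E$ be its Dirichlet form, summed over components. For $g=\nabla V$ we have $\nu(|g|^2)=\nu(\Delta V)\le\beta d$ and $\mathcal E(g)\le\beta^2d$. The spectral theorem gives $\mathbb E|\varphi(\Xi_u)-\varphi(\Xi_0)|^2\le2u\,\mathcal E(\varphi)$. Hence the local error

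$$\ell_i=\int_{i\eta}^{(i+1)\eta}\big(g(\Xi_u)-g(\Xi_{i\eta})\big)\,du$$

satisfies $\mathbb E|\ell_i|^2\le\eta^3\beta^2d$.

Put $w=\psi(-\mathcal L)g$, where $\psi(0)=0$ and

$$\psi(\lambda)=\frac{\int_0^\eta(1-e^{-u\lambda})\,du}{1-e^{-\eta\lambda}}\in[0,\eta]\qquad(\lambda>0).$$

Then $(P_\eta-I)w=\int_0^\eta(P_u-I)g\,du$. Also $\nu(|w|^2)\le\eta^2\beta d$ and $\mathcal E(w)\le\eta^2\beta^2d$. With $w_i=w(\Xi_{i\eta})$, the variables $M_i=\ell_i-w_{i+1}+w_i$ are therefore martingale differences, and $\mathbb E|M_i|^2\le6\eta^3\beta^2d$.

Write $\eta(g(x_i)-g(\Xi_{i\eta}))=H_i(x_i-\Xi_{i\eta})$. Here $H_i$ is symmetric, is known at time $i\eta$, and has spectrum in $[\eta\alpha,\eta\beta]\subset[0,1]$. The corrected error $e_i=x_i-\Xi_{i\eta}-w_i$ satisfies

$$e_{i+1}=(I-H_i)e_i-H_iw_i+M_i.$$

Convexity of the square, in an eigenbasis of $H_i$, gives

$$|(I-H_i)e_i-H_iw_i|^2\le(1-\eta\alpha)|e_i|^2+\eta\beta|w_i|^2.$$

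Thus $\mathbb E|e_{i+1}|^2\le(1-\eta\alpha)\mathbb E|e_i|^2+7\eta^3\beta^2d$. Iterate, and remove the correction at both ends using $\mathbb E|w_i|^2\le(\eta\beta)^2d/\alpha$. ∎

Let $V'$ be a second potential with the same Hessian bounds, and let $\nu'\propto e^{-V'}$. We now allow $(V,V',x_0)$ to be random. All simulations use fresh noise.

**Lemma 7.** Suppose $d/\alpha+\mathbb E\int|x-x_0|^2\,d(\nu+\nu')\le R^2$, and let $n\ge1$ be a power of two. Each of the following can be computed with $O((\beta/\alpha)\,n\log^2(2n))$ gradient evaluations.

- **(a)** A point coupled to an exact sample of $\nu$, at $L^2$ distance $\lesssim R/n$.
- **(b)** An estimate of $\operatorname{mean}(\nu)$ with $L^2$ error $\lesssim R/\sqrt n$.
- **(c)** An estimate of $\operatorname{mean}(\nu')-\operatorname{mean}(\nu)$ with $L^2$ error $\lesssim R\sqrt{\rho/n}$. Here we assume that $0<\rho\le1$, that $b=\nabla V'-\nabla V$ is $\rho\alpha$-Lipschitz, and that $\mathbb E\int|b|^2d\nu'\le(\rho\alpha R)^2$.

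For (a) and (b), take $V'=V$.

*Proof.* Let $\tau=\lceil2(\beta/\alpha)\log(2n)\rceil/\beta$. For $0\le l\le\log_2n$, let $x^{(l)}$ be the Euler approximation at time $\tau$ with step $2^{-l}/\beta$. Define $x'^{(l)}$ in the same way for $V'$. All these chains start at $x_0$ and share one Brownian path. Lemma 6 gives

$$\|x^{(l)}-\Xi_\tau\|_2+\|x'^{(l)}-\Xi'_\tau\|_2\lesssim2^{-l}R.\tag{4}$$

The finest level proves (a).

Put $Q_l=x^{(l)}-x_0$ for (b), and $Q_l=x'^{(l)}-x^{(l)}$ for (c), with $Q_{-1}=0$. For each $l$, average $n2^{-l}$ conditionally independent copies of $Q_l-Q_{l-1}$, using independent noise for different $l$. Sum these averages, and in (b) add $x_0$.

Each level costs $O(n\beta\tau)$ evaluations. The mean squared error is at most

$$\|\text{conditional bias}\|_2^2+\frac1n\sum_l2^l\|Q_l-Q_{l-1}\|_2^2.\tag{5}$$

By (4), the bias has norm $\lesssim R/n$, and $\|Q_l-Q_{l-1}\|_2\lesssim2^{-l}R$. This proves (b).

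For (c), two chains with the same step satisfy

$$|x'_{i+1}-x_{i+1}|\le(1-\eta\alpha)|x_i'-x_i|+\eta|b(x_i')|.$$

By Lemma 6,

$$\|b(x_i')\|_2\le\|b(\Xi'_{i\eta})\|_2+\rho\alpha\|x_i'-\Xi'_{i\eta}\|_2\lesssim\rho\alpha R.$$

Hence $\|x_i'-x_i\|_2\lesssim\rho R$ for every step size and horizon. Letting the step tend to zero and the horizon to infinity gives $\|\operatorname{mean}(\nu')-\operatorname{mean}(\nu)\|_2\lesssim\rho R$ as well.

So the bias has norm $\lesssim R\min(\rho,1/n)\le R\sqrt{\rho/n}$, and $\|Q_l-Q_{l-1}\|_2\lesssim R\min(\rho,2^{-l})$. Since $\sum_{l\ge0}2^l\min(\rho^2,4^{-l})\lesssim\rho$, (5) proves (c). ∎

## 4. Interpolating the posterior mean

Although $U$ is only $C^2$, the posterior mean is very smooth in $y$. The next proof is the elementary Poincaré estimate for Appell tensors. These tensors also appear in recent work on the Kannan–Lovász–Simonovits conjecture; see [19].

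**Lemma 8.** For $k\ge1$ and all $t,y$, we have $|\nabla_y^km(t,y)|^2\le(k!)^2d\,(1+t)^{-k-1}$.

*Proof.* Write $\nu=\nu_{t,y}$ and $a=1+t$. Define

$$A_k(x)=\nabla_u^k\,\frac{e^{\langle u,x\rangle}}{\nu(e^{\langle u,\cdot\rangle})}\bigg|_{u=0}.$$

Then $A_0=1$, and $\nu(A_k)=0$ for $k\ge1$. Let $H$ be a symmetric $k$-tensor with slices $H_i=H(e_i,\cdot)$. Differentiating the generating function in $x_i$ gives $\partial_i\langle H,A_k\rangle=k\langle H_i,A_{k-1}\rangle$. By the Poincaré inequality and induction,

$$\nu(\langle H,A_k\rangle^2)\le\frac{k^2}a\sum_i\nu(\langle H_i,A_{k-1}\rangle^2)\le(k!)^2a^{-k}|H|^2.$$

For the $i$-th coordinate $m^i$ of $m$, it follows that

$$\langle H,\nabla^k_ym^i\rangle=\operatorname{Cov}_\nu(x_i,\langle H,A_k\rangle)\le k!\,a^{-(k+1)/2}|H|.$$

Take $H=\nabla_y^km^i$, square the resulting bound on $|H|$, and sum over $i$. ∎

Fix $k\ge1$. Put $D=5k^2$ and $\phi_j=2\pi j/(2D+1)$ for $0\le j\le2D$. For $\theta>0$, define the real weights

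$$w_j=\frac1{2D+1}\sum_{|r|\le D}(e^{\mathrm ir\theta}-1)e^{-\mathrm ir\phi_j}.$$

By discrete Fourier inversion, every trigonometric polynomial $p$ of degree at most $D$ satisfies $p(\theta)-p(0)=\sum_jw_jp(\phi_j)$. Parseval's identity gives $\sum_jw_j^2\le D^2\theta^2$. Hence

$$\bar w:=\sum_j|w_j|\lesssim k^3\theta.\tag{6}$$

**Lemma 9.** Fix $x\in\mathbb R^d$ and let $z,\zeta$ be independent standard Gaussian vectors. Set $\Psi(\phi)=m\big(t,\,tx+\sqrt t\,(z\cos\phi+\zeta\sin\phi)\big)$. Then

$$\Big\|\Psi(\theta)-\Psi(0)-\sum_jw_j\Psi(\phi_j)\Big\|_2\le(2+\bar w)\,2^{-k}\sqrt{d/(1+t)}.$$

*Proof.* Expand $g(z)=m(t,tx+\sqrt t\,z)$ into its Hermite components $g_r$ of degree $r$. By Lemma 8,

$$\sum_rr(r-1)\cdots(r-k+1)\|g_r(z)\|_2^2=\mathbb E|\nabla^kg(z)|^2\le k^{2k}\frac d{1+t}.$$

For $r>D$, each of the $k$ factors is at least $4k^2$. So $g_{>D}=\sum_{r>D}g_r$ has Gaussian $L^2$ norm at most $2^{-k}\sqrt{d/(1+t)}$.

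The polynomial $g-g_{>D}$, evaluated at $z\cos\phi+\zeta\sin\phi$, is a trigonometric polynomial of degree at most $D$. It contributes no error. For each $\phi$, the vector $z\cos\phi+\zeta\sin\phi$ is standard Gaussian. The triangle inequality applied to $g_{>D}$ finishes the proof. ∎

## 5. The filter

**Proposition 10 (increments).** Let $0<s<t\le2s$, and put $\rho=(t-s)/t$ and $R=\sqrt{d/(1+t)}$. Let $k\ge1$ and let $n$ be a power of two. From $(Y_s,Y_t)$ and fresh randomness, one can estimate $m_t-m_s$ with $L^2$ error

$$\lesssim k^3R\big(\sqrt{\rho/n}+2^{-k}\big),$$

using $O(\kappa k^2n\log^2(2n))$ gradient evaluations.

*Proof.*

**Step 1: an approximate posterior sample.** We have

$$\mathbb E\Big|X-\frac{Y_t}{1+t}\Big|^2=\frac{\mathbb E|X|^2+td}{(1+t)^2}\le3R^2.\tag{7}$$

Apply Lemma 7(a) to $V_{t,Y_t}$, starting at $Y_t/(1+t)$. It computes a point $c$ with $\|c-X'\|_2\lesssim R/n$, where $X'$ has conditional law $\nu_{t,Y_t}$ given $(Y_s,Y_t)$. Thus $(X',Y_s,Y_t)$ has the same law as $(X,Y_s,Y_t)$. The variable $X'$ is used only in the analysis.

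**Step 2: a circle through $Y_t$.** Define

$$z=\frac{Y_t-tX'}{\sqrt t},\qquad\zeta=\frac{Y_s-(s/t)Y_t}{\sqrt{s\rho}}.$$

By the Brownian bridge decomposition, $X',z,\zeta$ are independent, and $z,\zeta$ are standard Gaussian. Choose $\theta\in(0,\pi/4]$ with $\sin^2\theta=\rho$. Then $\theta\lesssim\sqrt\rho$ and $1-\cos\theta\le\rho$. Direct substitution gives

$$Y_s=sX'+\sqrt s\,z',\qquad z':=z\cos\theta+\zeta\sin\theta.\tag{8}$$

Set

$$y(\phi)=tX'+\sqrt t\,(z\cos\phi+\zeta\sin\phi)=Y_t\cos\phi+t(1-\cos\phi)X'+\sqrt t\,\zeta\sin\phi.$$

Let $\hat y(\phi)$ be the last expression with $c$ in place of $X'$. The algorithm can compute $\hat y(\phi)$, and $\hat y(0)=Y_t$. The Lipschitz bound on $m(t,\cdot)$ gives

$$\|m(t,\hat y(\phi))-m(t,y(\phi))\|_2\lesssim(1-\cos\phi)R/n.\tag{9}$$

Apply Lemma 9 conditionally on $X'$, and then use (9). We obtain

$$m_s-m_t=\big[m_s-m(t,\hat y(\theta))\big]+\sum_jw_j\,m(t,\hat y(\phi_j))+\mathrm{Rem},\tag{10}$$

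where

$$\|\mathrm{Rem}\|_2\lesssim(2+\bar w)2^{-k}R+(\rho+\bar w)R/n.$$

By (6), $\bar w\lesssim k^3\sqrt\rho$. So the remainder is within the claimed error.

**Step 3: the sum.** For each $\phi$, the pair $(X',y(\phi))$ has the law of $(X,Y_t)$. Hence $\|m(t,y(\phi))-X'\|_2\le R$. Together with (9), this gives

$$\mathbb E\int|x-c|^2\,d\nu_{t,\hat y(\phi)}\le R^2+\|m(t,\hat y(\phi))-c\|_2^2\lesssim R^2.\tag{11}$$

Estimate each of the $2D+1$ means in the sum by Lemma 7(b), starting at $c$. The resulting error in (10) is $\lesssim\bar wR/\sqrt n\lesssim k^3R\sqrt{\rho/n}$.

**Step 4: the bracket.** We apply Lemma 7(c) with

$$V=V_{t,\hat y(\theta)},\quad V'=V_{s,Y_s},\quad x_0=c,\quad\alpha=1+s,\quad\beta=\kappa+t\le2\kappa\alpha.$$

The condition on $x_0$ follows from (11), Step 1 and

$$\mathbb E\int|x-X'|^2\,d\nu_{s,Y_s}\le\frac{2d}{1+s}\le4R^2.$$

By (8), the difference of the gradients is

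$$b(x)=-(t-s)(x-X')+(\sqrt t-\sqrt s)\,z'+t(1-\cos\theta)(c-X').$$

Its Lipschitz constant is $\rho t\le2\rho\alpha$. Since $\sqrt t-\sqrt s\le\rho\sqrt t$ and $\sqrt{td}\le(1+t)R$, we also have $\mathbb E\int|b|^2d\nu_{s,Y_s}\lesssim(\rho\alpha R)^2$.

Lemma 7(c), with $2\rho\le1$ and a constant multiple of $R$, therefore estimates the bracket with error $\lesssim R\sqrt{\rho/n}$.

Add the estimates from Steps 3 and 4 and change the sign. We made $O(k^2)$ calls to Lemma 7, each with $\beta/\alpha\le2\kappa$. ∎

The procedure is defined for arbitrary inputs, and its cost does not depend on them. Only its error analysis uses the law of $Y$, and that is all Lemma 5 requires.

### Proof of Theorem 1

Take $t_1=\delta^2/(12d)$ and $\hat m_0=0$. Let $T=2^Pt_1$, where $P\lesssim\Lambda$ is the least integer for which $T\ge2\kappa\sqrt d/\delta$. Since $\mathbb E|m_t|^2\le3d$, the interval $[0,t_1]$ contributes at most $\delta^2/4$ to (3). The terminal term is also at most $\delta^2/4$.

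Split $[t_1,T]$ into $P$ epochs of the form $[u,2u]$. Let $N=2^k$, and give each epoch the grid $s_j=u(1+j/N)$. Within an epoch, the filter works as follows.

- At $s_0=u$, estimate $m_u$ by Lemma 7(b) with $n=N$, starting as in (7).
- At $s_j$, for $1\le j<N$, let $n(j)$ be the largest power of two dividing $j$. Estimate $m_{s_j}-m_{s_{j-n(j)}}$ by Proposition 10 with $n=n(j)$. Add this to the stored estimate at $s_{j-n(j)}$.

Only current and past inputs are used, so this is a filter.

*Error.* Every call to Proposition 10 has $\rho\le n/N$, so its error is $\lesssim k^3\sqrt{d/(uN)}$. The estimate at $s_j$ is the initial estimate plus at most $k$ increments, one for each nonzero binary digit of $j$. Its mean squared error is therefore $\lesssim k^8d/(uN)$.

By (2), $\mathbb E|m_t-m_{s_j}|^2\le d/(uN)$ for $t\in[s_j,s_{j+1}]$. An epoch has length $u$, so all the epochs together contribute $O(Pk^8d/N)$ to (3).

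Let $N$ be the least power of two above $C_1d\delta^{-2}\Lambda^9$. Then $k\lesssim\Lambda+\log C_1$. For a large universal $C_1$, the epochs contribute at most $\delta^2/2$. Lemma 5 now gives $\mathbb E|\hat Z/Z-1|\le\delta$.

*Cost.* Since $\sum_{1\le j<N}n(j)=kN/2$, an epoch costs $O(\kappa k^5N)$ gradient evaluations. The total is $O(\kappa Pk^5N)=O(\kappa d\delta^{-2}\Lambda^{15})$. The only function value needed is $U(\hat x)$. ∎

## 6. Proof of Theorem 2

Let $k=\lceil\log_2(d/\delta^2)\rceil\le d$ and $b=\lfloor d/k\rfloor$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. On $\mathbb R^k$, put

$$\psi(x)=c_0k^{-3}\prod_{i=1}^k\chi(k|x_i|).$$

This function vanishes near the coordinate hyperplanes, and its Hessian has entries $O(c_0/k)$. For a small universal $c_0\le1/2$, the Hessian has operator norm at most $1/2$.

Take $b$ disjoint blocks $x^1,\dots,x^b$ of $k$ coordinates each. Choose a bit $\xi_{i,o}$ for each block $i$ and each orthant $o$ of $\mathbb R^k$. Then

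$$U_\xi(x)=\tfrac34|x|^2+\sum_{i=1}^b\xi_{i,\operatorname{orthant}(x^i)}\,\psi(x^i)$$

belongs to $\mathcal U(d,2)$.

Under $N(0,\frac23I_k)$, a union bound shows that $\psi=c_0k^{-3}$ with probability at least $1/2$. So $\mu=\mathbb E(1-e^{-\psi})$ satisfies $k^{-3}\lesssim\mu\le1/2$. Let $\bar\xi_i$ be the average of the $2^k$ bits of block $i$. By symmetry,

$$\log Z=\text{const}+\sum_{i=1}^b\log(1-\mu\bar\xi_i).$$

It suffices to show that $Q\gtrsim b\mu^2/\delta^2$. Put $\gamma=6\delta/(b\mu)$. If $\gamma>1/4$, then $b\mu^2/\delta^2\le576$, and the claim holds because at least one query is necessary.

Otherwise, let $\mathbb P_\pm$ make the bits independent Bernoulli$(1/2\pm\gamma)$ variables. On $[0,1]$, the slope of $u\mapsto\log(1-\mu u)$ lies in $[-2\mu,-\mu]$. By monotone coupling, the two means of $\log Z$ differ by at least $2b\mu\gamma=12\delta$. Each variance is at most $b\mu^22^{-k}\le\delta^2$.

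A successful run has $|\log\hat Z-\log Z|\le2\delta$. Compare $\log\hat Z$ with the midpoint of the two means. By Chebyshev's inequality, this test identifies the sign with probability at least $3/4-1/16$ under each of $\mathbb P_\pm$. So the laws of the two transcripts are at total variation distance at least $3/8$.

A query can be answered by revealing at most $b$ bits. By the chain rule, the relative entropy between the transcripts is $\lesssim Qb\gamma^2$. Pinsker's inequality gives

$$Q\gtrsim\frac1{b\gamma^2}\gtrsim\frac{b\mu^2}{\delta^2}\gtrsim\frac d{\delta^2k^7}.\qquad∎$$

## 7. Proof of Theorem 3

We first treat the Euler chain

$$X_k=T_k(X_{k-1})+\sqrt{2\eta}\,\xi_k,\qquad T_k(x)=x-\eta\nabla U_{(k-1)\epsilon\eta}(x),\qquad\eta\le1/L,$$

with independent standard Gaussians $\xi_k$. Put $q=e^{-\eta K/2}$. Each $T_k$ is Lipschitz with constant $1-\eta K\le q^2$. The Poincaré inequality gives $\mu_0$ moments of all orders, which justifies the differentiations below.

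Write $f_j$ for $f_{j\epsilon\eta}$. Consider a finite sum $F=\sum_{j\ge0}w_jf_j(X_j)$ with

$$w_j\ge0,\qquad\sum_jw_j\le1,\qquad\sup_k\sum_{j\ge k}w_jq^{j-k}\lesssim A.\tag{12}$$

This covers $\tilde S_{\epsilon,h}$, with $\eta=h/\epsilon$ and $w_j=h$.

**Step 1: decay of correlations.** By induction, $T_k(X_{k-1})$ has Poincaré constant at most $2(1-\eta K)/K$, and $X_k$ has Poincaré constant at most $2/K$. Indeed, adding the Gaussian increases the constant by at most $2\eta$.

For bounded $g$, Gaussian integration by parts and Bessel's inequality give

$$\big|\nabla_u\mathbb Eg(u+\sqrt{2\eta}\,\xi)\big|^2\le(2\eta)^{-1}\operatorname{Var}g(u+\sqrt{2\eta}\,\xi).$$

Apply the Poincaré inequality for $T_k(X_{k-1})$ to obtain

$$\operatorname{Var}\mathbb E[g(X_k)\mid X_{k-1}]\le\frac{1-\eta K}{\eta K}\,\mathbb E\operatorname{Var}(g(X_k)\mid X_{k-1}).$$

By the law of total variance, the left side is at most $q^2\operatorname{Var}g(X_k)$. This extends to square-integrable $g$ by density.

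Let $H$ depend on $(X_i)_{i\le j}$ and $H'$ on $(X_i)_{i\ge j'}$. The Markov property now gives

$$|\operatorname{Cov}(H,H')|\le q^{j'-j}\sqrt{\operatorname{Var}H\,\operatorname{Var}H'}.\tag{13}$$

For $j'<j$ this is trivial. Since $\operatorname{Var}f_j(X_j)\le2G^2/K$, (12) and (13) imply

$$v\lesssim AG^2/K.\tag{14}$$

**Step 2: integration by parts.** For $j\ge k$, let $J_{kj}=\partial X_j/\partial X_k$. Its operator norm is at most $q^{2(j-k)}$. Define $u_k(x)=\mathbb E[\sum_{j\ge k}w_jf_j(X_j)\mid X_k=x]$. Then

$$\nabla u_k(X_k)=\mathbb E\Big[\sum_{j\ge k}w_jJ_{kj}^{\top}\nabla f_j(X_j)\,\Big|\,X_k\Big],\qquad\|\nabla u_k(X_k)\|_4\lesssim AG.$$

The martingale decomposition of $F$ is $F-\mathbb EF=\sum_{k\ge0}M_k$, where

$$M_0=u_0(X_0)-\mathbb EF,\qquad M_k=u_k(X_k)-\mathbb E[u_k(X_k)\mid X_{k-1}].$$

The Poincaré inequality for $\mu_0$ gives $\|M_0\|_2\lesssim AG/\sqrt K$.

Recall the Gaussian covariance identity. For independent standard Gaussians $\xi,\xi'$,

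$$\operatorname{Cov}(\varphi(\xi),\psi(\xi))=\int_0^1\mathbb E\big\langle\nabla\varphi(\lambda\xi+\sqrt{1-\lambda^2}\,\xi'),\nabla\psi(\xi)\big\rangle\,d\lambda.$$

Let $g\in C^1$ have bounded derivative. Apply the identity to $M_k$ and $g(F)$ as functions of $\xi_k$, holding $X_0$ and the other noises fixed. Summing over $k\ge1$ gives

$$\mathbb E[(F-\mathbb EF-M_0)g(F)]=\mathbb E[g'(F)\Gamma],\qquad\Gamma=\sum_{1\le k\le j}\Gamma_{kj},\tag{15}$$

where

$$\Gamma_{kj}=2\eta w_j\big\langle a_k,J_{kj}^\top\nabla f_j(X_j)\big\rangle,$$

$$a_k=\int_0^1\mathbb E_{\xi'}\nabla u_k\Big(T_k(X_{k-1})+\sqrt{2\eta}\,\big(\lambda\xi_k+\sqrt{1-\lambda^2}\,\xi'\big)\Big)d\lambda.$$

The argument of $\nabla u_k$ has the law of $X_k$, so $\|a_k\|_4\lesssim AG$. Hence $\|\Gamma_{kj}\|_2\lesssim\eta AG^2w_jq^{2(j-k)}$.

The variable $\Gamma_{kj}$ depends only on $X_{k-1},\dots,X_j$. We can therefore bound $\operatorname{Var}\Gamma$ by (13), without differentiating again. For $j\le j'$,

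$$|\operatorname{Cov}(\Gamma_{kj},\Gamma_{k'j'})|\le q^{k'-1-j}\|\Gamma_{kj}\|_2\|\Gamma_{k'j'}\|_2\lesssim\eta^2A^2G^4w_jw_{j'}\,q^{2(j-k)}q^{j'-k'}q^{j'-j}.$$

The sums over $k$ and $k'$ each contribute $O(1/(\eta K))$. By (12), the sums over $j'$ and $j$ together contribute $O(A)$. Thus

$$\operatorname{Var}\Gamma\lesssim A^3G^4/K^2.\tag{16}$$

Taking $g(x)=x$ in (15) gives $\mathbb E\Gamma=v-\|M_0\|_2^2$.

**Step 3: Stein's method.** Let $\mathsf N\sim N(0,1)$. For continuous $\varphi$ with values in $[0,1]$, the equation $g'(x)-xg(x)=\varphi(x)-\mathbb E\varphi(\mathsf N)$ has a $C^1$ solution with $|g|\le\sqrt{\pi/2}$ and $|g'|\le2$ (see [17]). Such $\varphi$ determine the total variation distance. Applying (15) to the standardized variable gives

$$d_{\rm TV}\le2\,\mathbb E|1-\Gamma/v|+\sqrt{\pi/2}\,\frac{\|M_0\|_2}{\sqrt v}\lesssim\frac{\sqrt{\operatorname{Var}\Gamma}+\|M_0\|_2\sqrt v}{v}.$$

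Here we used $\|M_0\|_2\le\sqrt v$. By (14) and (16), the numerator is $\lesssim A^{3/2}G^2/K$.

**Step 4: the diffusion.** For $h>0$, take $\epsilon\eta=h/r$ with $r\in\mathbb N$, and put weight $h$ on the indices $ir$ with $0\le i<\lfloor1/h\rfloor$. Then (12) holds uniformly in $r$, because $h/(1-e^{-Kh/(2\epsilon)})\lesssim A$. For $h=0$, take $\epsilon\eta=1/r$ and $w_j=1/r$ for $j<r$.

The drift is globally Lipschitz in space and continuous in time. So, as $r\to\infty$, the Euler scheme converges to (1) in every $L^p$, uniformly in time. Hence $F$, $\mathbb EF$, $v$ and $G$ converge to their diffusion counterparts. Total variation distance is lower semicontinuous under weak convergence, so the bound passes to the limit. ∎

## 8. Proof of Corollary 4

In this section constants may depend on $K,L,C_0$, and $\epsilon\le1$. Since $|\nabla U_s(0)|\le C_0\sqrt d$, strong convexity gives $\|\Phi\|_{L^4(\pi_s)}=O(\sqrt d)$.

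Let $\Xi^s$ be the stationary solution of (1) with the potential frozen at $U_s$, driven by the same Brownian motion as $X$. Strong convexity gives, for almost every $t$,

$$\frac d{dt}|X_t-\Xi_t^s|\le\epsilon^{-1}\big(-K|X_t-\Xi_t^s|+|t-s|\,\Phi(\Xi_t^s)\big).$$

The same argument for $\Xi^0$ and $\Xi^s$, run to infinite time, gives $W_4(\pi_0,\pi_s)=O(s\sqrt d)$. Couple $X_0$ and $\Xi_0^s$ accordingly and integrate. Since $se^{-Kt/\epsilon}\le|t-s|+\epsilon/K$, we obtain

$$\|X_t-\Xi_t^s\|_4=O\big(\sqrt d\,(\epsilon+|t-s|)\big).$$

Taking $s=t$ shows that $\|\Phi(X_t)\|_4$, and hence $G$, is $O(\sqrt d)$. By Hölder's inequality,

$$\|f_t(X_t)-f_t(\Xi_t^s)\|_2=O\big(d(\epsilon+|t-s|)\big).\tag{17}$$

With $s=t$ and $\pi_tf_t=0$, this gives $|\mathbb EF|=O(\epsilon d)$.

Let $\mathcal C(t,t')=\operatorname{Cov}(f_t(X_t),f_{t'}(X_{t'}))$. By the diffusion limit of Step 1 in Section 7, both $\mathcal C(t,t')$ and $c_s(|t-t'|/\epsilon)$ are $O(d\,e^{-K|t-t'|/(2\epsilon)})$. The Poincaré inequality gives $\operatorname{Var}_{\pi_s}(f_t-f_s)=O(d|t-s|^2)$. Combining this with (17) and Cauchy–Schwarz yields

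$$\mathcal C(t,t')=c_s(|t-t'|/\epsilon)+O\big(d^{3/2}(\epsilon+|t-s|+|t'-s|)\big).\tag{18}$$

For $h>0$, write

$$\frac v\epsilon=\sum_i\int_{ih}^{(i+1)h}\Big[\ell\sum_{i'}\mathcal C(ih,i'h)\Big]ds.$$

Fix $H\ge1$. Use (18) when $\ell|i-i'|\le H$, and exponential decay otherwise. Unless $s$ is within $O(H\epsilon)$ of an endpoint of $[0,1]$, the bracket equals

$$\varsigma_\ell(s)+O\big(H^2\epsilon d^{3/2}+de^{-KH/2}\big).$$

The excluded values of $s$ contribute $O(H\epsilon d)$ to both $v/\epsilon$ and $\sigma_\ell^2$. For $h=0$, the same argument applies with integrals in place of sums. Thus

$$|v/\epsilon-\sigma_\ell^2|=d\cdot O\big(H^2\epsilon\sqrt d+e^{-KH/2}\big).$$

If $\epsilon\sqrt d\to0$, let $d\to\infty$ and then $H\to\infty$ to obtain $v/(\epsilon\sigma_\ell^2)\to1$. Theorem 3 then gives the distance $O(\epsilon^{3/2}d/(\epsilon d))=O(\sqrt\epsilon)$. This proves part 1.

If $\epsilon d\to0$, then also $|\mathbb EF|/\sqrt v=O(\sqrt{\epsilon d})\to0$. This proves part 2.

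By reversibility, $c_s$ is nonnegative and nonincreasing. Hence $|\sigma_\ell^2-\sigma_0^2|\le\ell\sup_sc_s(0)=O(\ell d)$, which justifies replacing $\sigma_\ell$ by $\sigma_0$ when $h=o(\epsilon)$.

For part 3, take $h=0$ and

$$U_t(x)=\tfrac12|x-t\mathbf 1|^2,\qquad f_t(x)=-\partial_tU_t(x)=\langle\mathbf 1,x-t\mathbf 1\rangle,\qquad\mathbf 1=(1,\dots,1).$$

The hypotheses hold, with $\sigma_0^2=2d$ and $\mathbb Ef_t(X_t)=-\epsilon d(1-e^{-t/\epsilon})$. For $\epsilon=1/d$ we have $\mathbb ES_{\epsilon,0}\to-1$. Part 1 then gives

$$S_{\epsilon,0}/\sqrt{\epsilon\sigma_0^2}\to N(-1/\sqrt2,\,1).\qquad∎$$

## References

1. C. Andrieu, J. Ridgway, N. Whiteley. Sampling normalizing constants in high dimensions using inhomogeneous diffusions. arXiv:1612.07583.
2. N. Brosse, A. Durmus, É. Moulines. Normalizing constants of log-concave densities. *Electron. J. Stat.* 12 (2018).
3. R. Ge, H. Lee, J. Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. STOC 2020; arXiv:1911.03043.
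4. OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, September 2026, github.com/openai/math.
5. W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
6. H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
7. W. Guo, M. Tao, Y. Chen. Complexity analysis of normalizing constant estimation: from Jarzynski equality to annealed importance sampling and beyond. arXiv:2502.04575.
8. B. Kloeckner. Effective limit theorems for Markov chains with a spectral gap. arXiv:1703.09623.
9. T. Shen, Z. Su, X. Wang. High-dimensional normal approximations for sums of Langevin Markov chains. arXiv:2512.19496.
10. S. Kusuoka, Y. Shiozawa. Berry–Esseen bounds for large-time asymptotics of one-dimensional diffusion processes via Malliavin–Stein method. arXiv:2411.08725.
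11. R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013).
12. A. El Alaoui, A. Montanari. An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* 68 (2022).
13. Q. Zhang, Y. Chen. Path integral sampler: a stochastic control approach for sampling. ICLR 2022.
14. C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
15. M. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* 56 (2008).
16. F. Pedrotti, P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430.
17. I. Nourdin, G. Peccati. Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145 (2009).
18. S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143 (2009).
19. K. Balasubramanian, S. Kasiviswanathan. A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.
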